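\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\eps}{\epsilon}

\title{The Calder\'on Problem For Stable-Like Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent \textbf{ABSTRACT.}\, We consider nonlocal operators in non-divergence form with kernels $a(x,z/|z|)|z|^{-n-2s(x)}$, where the density $a(x,\theta)$ is Lipschitz in the position and only measurable in the direction. We show that the exterior Dirichlet-to-Neumann map determines the whole kernel and a nonvanishing potential, up to the natural scalar factor. For arbitrary potentials, including zero, we obtain uniqueness for analytic kernels, for generic kernels, and for all kernels when two frequencies are used. The main tool is a Runge approximation property which holds for two operators at once.

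\section{Introduction}

The Calder\'on problem asks whether the coefficients of an elliptic operator in a domain can be found from measurements on the boundary; see the survey \cite{U}. Its nonlocal version goes back to \cite{GSU}, where the authors considered
$$((-\Delta)^s+ q)u= 0\,\,\, \text{in}\,\,\Omega,\qquad u|_{\Omega_e}= g,\qquad \Omega_e:=\R^n\setminus\bar\Omega,$$
and recovered $q$ from partial knowledge of the Dirichlet-to-Neumann map (DN map) $g\mapsto(-\Delta)^su|_{\Omega_e}$. Fractional powers of known elliptic operators were treated in \cite{GLX}, and single measurements in \cite{GRSU}. By now one can also recover leading coefficients, such as the metric and the potential for a fractional Laplace--Beltrami operator on a closed manifold \cite{FKU2}, and a bounded scalar fractional conductivity \cite{UZ}. All these operators are built from a fractional power of a local operator, and this structure is the source of their strong uniqueness properties.

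Much less is known for operators which are given by a general anisotropic jump kernel. In \cite{CGR}, the authors considered a known translation invariant stable operator, with kernel $a(z/|z|)|z|^{-n-2s}$. They recovered a potential under a directional antilocality assumption, and showed that Runge approximation from the whole exterior needs no such assumption. In \cite{Lin}, an unknown density $a(\theta)$ was recovered, again in the translation invariant case. There the density is the same outside $\Omega$ as inside, so it already appears in the part of the kernel which joins two exterior points.

Here we recover a density which varies from point to point in the inaccessible domain. We consider the \emph{stable-like operator}
\begin{equation}\label{L}
\cL u(x):= \lim_{\eps\to 0^+}\int_{\R^n\setminus B_\eps(x)}(u(x)-u(y))K(x,y)\,dy,\qquad
K(x,y):=\frac{a(x,\frac{y-x}{|y-x|})}{|y-x|^{n+2s(x)}},
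\end{equation}
where $n\geq2$ and $s,a$ are Borel functions satisfying
\begin{equation}\label{bounds}
0<s_-\leq s(x)\leq s_+<1,\qquad C^{-1}\leq a(x,\theta)=a(x,-\theta)\leq C,\qquad x\in\R^n,\ \theta\in\Sp,
\end{equation}
\begin{equation}\label{lip}
|s(x)-s(x')|+|a(x,\theta)-a(x',\theta)|\leq C|x-x'|,\qquad x,x'\in\Omega,\ \theta\in\Sp.
\end{equation}
Here $\Sp$ is the unit sphere and $\Omega$ is any nonempty bounded open set. We call $\cL$ \emph{stable} if $s$ and $a$ do not depend on $x$. Stable-like operators generate jump processes in inhomogeneous anisotropic media, and they are nonlocal counterparts of $-\sum a_{ij}(x)\partial_i\partial_j$ (see \cite{Bass, FR}). The main unknown is the function $a$ of $2n-1$ variables. We allow $s$ to vary, but to our knowledge the recovery of $a$ is new even when $s$ is a known constant.

\begin{remark}
Multiplying $a$ and $q$ in $\Omega$ by the same Lipschitz function with a positive lower bound does not change the solutions of $(\cL+q)u=0$. We remove this freedom by a normalization. Let $m(x,\xi)$ be the symbol of $\cL$, given in (\ref{symbol}). We call $\cL$ \emph{normalized} if $m(x,\cdot)$ has mean value $1$ on $\Sp$ for each $x\in\Omega$. The normalized operator whose density does not depend on $\theta$ is $(-\Delta)^{s(x)}$, with symbol $|\xi|^{2s(x)}$.
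\end{remark}

We call $q\in L^\infty(\Omega)$ \emph{regular} for $\cL$ if $0$ is not a Dirichlet eigenvalue of $\cL+q$. Every $q\geq 0$ is regular. For regular $q$ and $g\in C_c^\infty(\Omega_e)$, the problem
$$(\cL+ q)u= 0\,\,\, \text{in}\,\,\Omega,\qquad u|_{\Omega_e}= g$$
has a unique solution $u_g$, and the DN map is $\Lambda_{\cL,q}g:=\cL u_g|_{\Omega_e}$.

We say that an open set $W\subset\Omega_e$ is \emph{admissible} for $\cL$ if one of the following holds:
\begin{enumerate}[(i)]
\item $W$ contains the complement of some ball, however large;
\item $W$ meets the unbounded component of $\Omega_e$, and $a$ is analytic in the direction, i.e.
$$|\partial_z^\alpha [a(x,z/|z|)]|\leq C^{|\alpha|+1}\alpha!,\qquad x\in\Omega,\ |z|=1,\ \text{for all multi-indices }\alpha.$$
\end{enumerate}
In case (ii) the set $W$ may be arbitrarily small. This case covers the fractional Laplacian and all kernels $|M(x)(y-x)|^{-n-2s(x)}$ with a Lipschitz, uniformly elliptic matrix $M$.

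Our main result reads as follows.

\begin{thm}\label{main}
Let $\cL_j$ be normalized stable-like operators with coefficients $s_j,a_j$, and let $q_j\in L^\infty(\Omega)$ be regular for $\cL_j$ ($j=1,2$). Let $W_1$ be admissible for both operators. Let $W_2$ be admissible for a stable operator $\cL_0$, and assume that the coefficients of $\cL_1$ and $\cL_2$ equal those of $\cL_0$ for $x\in W_2$. If
\begin{equation}\label{data}
\Lambda_{\cL_1,q_1}g|_{W_2}=\Lambda_{\cL_2,q_2}g|_{W_2},\qquad g\in C_c^\infty(W_1),
\end{equation}
then $s_1=s_2$ and $q_1=q_2$ in $\Omega$, and
$$a_1(x,\cdot)=a_2(x,\cdot),\qquad x\in\Omega\setminus\Omega_0,$$
where $\Omega_0$ is the union of the open balls in $\Omega$ on which $s_2$ is constant and $q_2=0$ a.e. In particular, if $q_2$ does not vanish identically on any ball, then all three coefficients agree in $\Omega$.
\end{thm}

The next theorem deals with $\Omega_0$. It applies, for instance, when $s_2$ is constant and $q_2=0$. Note that it puts no further condition on $\cL_1$.

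\begin{thm}\label{zero}
Under the assumptions of Theorem \ref{main}, we have $a_1(x,\cdot)=a_2(x,\cdot)$ for every $x\in\Omega$ in each of the following cases.
\begin{enumerate}[(a)]
\item The restriction of the symbol of $\cL_2$ to $\Omega\times\Sp$ extends to a positive real analytic function on $\R^n\times\Sp$.
\item $\cL_2=(1-t)(-\Delta)^{s(x)}+t\cL$ in $\Omega$ with $t\in[0,1]\setminus\Sigma$. Here $\cL$ is any normalized stable-like operator with coefficients $s,a$, and $\Sigma\subset(0,1]$ is an at most countable set depending only on $\cL$ and $\Omega$.
\end{enumerate}
\end{thm}

With two frequencies there is no exceptional case, and the scalar factor is determined as well.

\begin{cor}\label{two}
Let $\cL_j,W_j$ be as in Theorem \ref{main}, except that $\cL_j$ need not be normalized. Suppose that for two distinct numbers $\lambda$ the potentials $q_j-\lambda$ are regular for $\cL_j$ and satisfy (\ref{data}). Then $s_1=s_2$, $a_1=a_2$ and $q_1=q_2$ in $\Omega$.
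\end{cor}

\begin{remark}
A condition on $W_1$ is necessary. For $n\geq3$ and smooth densities, Theorem \ref{main} fails even for sources in the far part of a double cone of almost full aperture (Proposition \ref{example}). One case is not decided here: we do not know whether one frequency determines $a$ in $\Omega_0$ when neither case of Theorem \ref{zero} applies.
\end{remark}

Our starting point is an idea of Li \cite{Li}. To treat a fractional magnetic operator, Li noticed that on a remote measurement set it acts on functions supported in $\Omega$ exactly as a reference operator with the strong uniqueness property does. This leads to Runge approximation, and then to the potential. We use the same comparison on $W_2$, with $\cL_0$ as the reference. On the side of the sources no known reference is available, since $K(x,y)$ for $x\in\Omega$ and $y\in W_1$ is part of the unknown. We therefore compare $\cL_1$ with $\cL_2$ directly, at infinity, and obtain a Runge approximation in which a single sequence of exterior data serves both operators. A blow-up argument then separates the coefficients.

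The comparison at infinity uses the fact that a compactly supported distribution has a smooth Fourier transform. For translation invariant operators this argument appears in \cite{RS, CGR}, where it is traced back to Isakov. We also have to separate a continuum of orders. Finitely many constant orders are separated by the entanglement principles of \cite{FKU1, FL, LL}. The use of analytic dependence to prove generic uniqueness is familiar from local inverse problems, see \cite{SU}.

Section 2 collects notation and known results. We construct the bilinear form of $\cL$ in Section 3, and the solution operator and the DN map in Section 4. Section 5 contains the Runge approximation, the proofs of the results above and the counterexample.

\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item $B_r(x)$ is the open ball with center $x$ and radius $r$, $B_r:=B_r(0)$ and $\langle y\rangle:=(1+|y|^2)^{1/2}$.
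\item Potentials and solutions may be complex-valued, and all pairings are bilinear.
\item Functions in $L^2(\Omega)$ are extended by zero to $\R^n$.
\item Two densities $a(x,\cdot)$ which agree a.e. on $\Sp$ are identified.
\item $\cS$ is the Schwartz space and $\hat u(\xi):=\int e^{-ix\cdot\xi}u(x)\,dx$.
\item $c,C$ are positive constants which may change from line to line.
\item Objects attached to $(\cL_j,q_j)$ carry the index $j$. We use the same bounds $s_\pm$ for all operators.
\end{itemize}

\subsection{Symbols}
The symbol of $\cL$ is
\begin{equation}\label{symbol}
m(x,\xi):=\int(1-\cos (z\cdot\xi))K(x,x+z)\,dz
=\int_0^\infty\frac{1-\cos \tau}{\tau^{1+2s(x)}}\,d\tau\int_\Sp|\xi\cdot\theta|^{2s(x)}a(x,\theta)\,d\theta.
\end{equation}
For fixed $x$, let $\cL^x$ be the stable operator with coefficients $s(x),a(x,\cdot)$. It is the Fourier multiplier with symbol $m(x,\cdot)$, so $m(x,\cdot)$ determines $a(x,\cdot)$. For $\psi\in\cS$ we have
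\begin{equation}\label{pdo}
\cL\psi(x)=\cL^x\psi(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}m(x,\xi)\hat\psi(\xi)\,d\xi.
\end{equation}
The function $m(x,\cdot)$ is even, homogeneous of degree $2s(x)$ and comparable to $|\xi|^{2s(x)}$. It is $C^1$ away from the origin, because $\theta\mapsto|\xi\cdot\theta|^{2s(x)-1}$ is bounded in $L^p(\Sp)$ for some $p>1$, locally uniformly in $\xi\neq0$. We also have
\begin{equation}\label{decay}
|\cL^x\psi(y)|\leq C_\psi\langle y\rangle^{-n-2s(x)},
\end{equation}
where $C_\psi$ is a Schwartz seminorm of $\psi$ independent of $x$. To see this, write $\cL^x\psi(y)$ as the integral of $\psi(y)-\frac12\psi(y+z)-\frac12\psi(y-z)$ against the kernel. For $|z|\leq\langle y\rangle/2$ this difference is $O(|z|^2\langle y\rangle^{-n-2})$. The remaining part is at most $C|\psi(y)|+C\|\psi\|_{L^1}\langle y\rangle^{-n-2s(x)}$.

\subsection{Spherical harmonics and singular integrals}
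The material of this subsection is needed only for Theorem \ref{zero}.

Let $Y_0,Y_1,\dots$ be a real orthonormal basis of $L^2(\Sp)$ consisting of spherical harmonics, with $Y_0$ constant. Put $\lambda_k:=(1+\deg Y_k)^{n/2}$. We norm the Sobolev space $\cH:=H^{n/2}(\Sp)$ by
$$\|\mu\|_\cH^2:=\sum_k|\mu[k]|^2,\qquad \mu[k]:=\lambda_k\int_\Sp\mu Y_k.$$
Since $n/2>\frac12\dim\Sp$, the space $\cH$ is a Banach algebra of continuous functions, and its elements without zeros are invertible.

The map $a\mapsto\int_\Sp|\omega\cdot\theta|^{2s}a(\theta)\,d\theta$ multiplies spherical harmonics of even degree $l$ by
$$(-1)^{l/2}\,\frac{2\pi^{(n-1)/2}\,\Gamma(s+\frac12)\,\Gamma(\frac l2-s)}{\Gamma(-s)\,\Gamma(\frac{l+n}2+s)}$$
(see \cite{Ru}, or Section 3 in \cite{Lin}). These numbers are continuous in $s$ and are $O((1+l)^{-n/2-2s_-})$ uniformly for $s\in[s_-,s_+]$. Together with (\ref{lip}), this shows that
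\begin{equation}\label{cont}
x\mapsto m(x,\cdot)|_\Sp\quad\text{is bounded and uniformly continuous from $\Omega$ to $\cH$.}
\end{equation}

We recall the construction of singular integrals with variable kernels from \cite{CZ}. Let $J_k$ be the Fourier multiplier with symbol $\lambda_k^{-1}Y_k(\xi/|\xi|)$. By the addition theorem, $\sum_k\lambda_k^{-2}Y_k^2\leq C\sum_l(1+l)^{-2}$, so
\begin{equation}\label{J}
\sum_k\|J_kv\|^2_{L^2}\leq C\|v\|^2_{L^2}.
\end{equation}
Let $U\subset\R^n$ be open and let $\mu:U\to\cH$ be bounded and continuous. By (\ref{J}),
$$\Op(\mu)v(x):=\sum_k\mu(x)[k]\,J_kv(x)$$
defines an operator $L^2(\R^n)\to L^2(U)$ of norm at most $C\sup_x\|\mu(x)\|_\cH$. For $v\in\cS$,
\begin{equation}\label{op}
\Op(\mu)v(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\mu(x,\xi/|\xi|)\hat v(\xi)\,d\xi.
\end{equation}

\begin{lemma}\label{fred}
If $\mu\in 1+C_0(\R^n;\cH)$ has no zeros in $\R^n\times\Sp$, then $\Op(\mu)$ is Fredholm on $L^2(\R^n)$.
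\end{lemma}
\begin{proof}
For $b\in C_0(\R^n)$ the commutator $[J_k,b]$ is compact on $L^2(\R^n)$ (the first commutation lemma in \cite{T}). Hence $\Op(\mu)\Op(\nu)-\Op(\mu\nu)$ is compact when $\mu-1$ and $\nu-1$ are finite sums of terms $b(x)Y_k(\omega)$. By density it is compact for all $\mu,\nu\in1+C_0(\R^n;\cH)$. So $\Op(1/\mu)$ inverts $\Op(\mu)$ modulo compact operators.
\end{proof}

We quote two more results.

\begin{prop}\label{aft}
(Analytic Fredholm theorem, Appendix D in \cite{Z})
Let $A_t$ be a holomorphic family of Fredholm operators on a connected open set $U\subset\mathbb{C}$. If $A_t$ is invertible for one $t$, then the set where it is not invertible has no accumulation point in $U$.
\end{prop}

\begin{prop}\label{bq}
(Boman and Quinto \cite{BQ})
Let $\mu$ be positive and real analytic on $\R^n\times\Sp$ and even in the second variable. Let $\phi\in L^2(\R^n)$ have compact support, and let $D$ be a closed ball. If the weighted Radon transform
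$$R_\mu\phi(\omega,p):=\int_{x\cdot\omega=p}\phi(x)\mu(x,\omega)$$
vanishes on the set of hyperplanes which do not meet $D$, then $\mathrm{supp}\,\phi\subset D$.
\end{prop}

\section{Stable-Like Operator $\cL$}

The kernel $K$ is not symmetric. As in \cite{FU, FKV}, we treat its antisymmetric part as a term of lower order. For $x\in\Omega$ put
$$\kappa(x):=\int_{\R^n\setminus\Omega}K(x,y)\,dy.$$
Since $\Omega$ is bounded, $\kappa\geq\kappa_0$ for some $\kappa_0>0$.

\begin{define}
$V$ is the closure of $C_c^\infty(\Omega)$ in the Hilbert space of those $u\in L^2(\Omega)$ for which
$$\|u\|_V^2:=\frac12\iint_{\Omega\times\Omega}|u(x)-u(y)|^2K(x,y)\,dxdy+\int_\Omega\kappa|u|^2<\infty.$$
For $u,v\in V$ and $q\in L^\infty(\Omega)$ we set
\begin{align*}
\cB(u,v):={}&\frac12\iint_{\Omega\times\Omega}(u(x)-u(y))(v(x)-v(y))K(x,y)\,dxdy+\int_\Omega(\kappa+q)uv\\
&+\frac12\iint_{\Omega\times\Omega}(u(x)-u(y))v(x)(K(x,y)-K(y,x))\,dxdy.
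\end{align*}
\end{define}

By (\ref{bounds}), $c\|u\|_{H^{s_-}(\R^n)}\leq\|u\|_V\leq C\|u\|_{H^1(\R^n)}$. Thus $V$ embeds compactly in $L^2(\Omega)$, and it contains the Lipschitz functions with compact support in $\Omega$. Up to equivalence of norms, $V$ depends only on $s|_\Omega$.

\begin{prop}
$\cB$ is bounded on $V\times V$, and
\begin{equation}\label{garding}
\mathrm{Re}\,\cB(u,\bar u)\geq\tfrac12\|u\|_V^2-C\|u\|^2_{L^2},\qquad u\in V,
\end{equation}
\begin{equation}\label{strong}
\cB(\psi,v)=\int_\Omega v\,(\cL+q)\psi,\qquad \psi\in C_c^\infty(\Omega),\ v\in V.
\end{equation}
\end{prop}
\begin{proof}
Let $x,y\in\Omega$ and $d=|x-y|$. The evenness of $a$ and (\ref{lip}) give
$$|K(x,y)-K(y,x)|\leq Cd(1+|\log d|)K(x,y).$$
Since $s_+<1$, the integral $\int_\Omega d^2(1+|\log d|)^2K(x,y)\,dy$ is bounded in $x$. By the Cauchy--Schwarz inequality, the last term of $\cB(u,v)$ is at most $C\|u\|_V\|v\|_{L^2}$. This proves the boundedness and (\ref{garding}).

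Now restrict both double integrals in $\cB(\psi,v)$ to $|x-y|\geq\eps$, and exchange $x$ and $y$ in the term containing $v(y)$. Their sum becomes the integral of $(\psi(x)-\psi(y))v(x)K(x,y)$ over the same set. The limit in (\ref{L}) is uniform for $\psi$, so letting $\eps\to0$ gives (\ref{strong}).
\end{proof}

The next lemma replaces the Hardy inequality when the order varies.

\begin{lemma}\label{hardy}
Let $x_0\in\Omega$ and $\sigma=s(x_0)$. There is $C$, depending on $x_0$, such that
$$\|v\|_{L^2(B_r(x_0))}\leq Cr^\sigma\|v\|_V,\qquad r>0,\ v\in V.$$
\end{lemma}
\begin{proof}
Fix $r_0\leq1/2$ with $B_{r_0}(x_0)\subset\Omega$. Only $r\leq r_0$ needs an argument. For $x,y\in B_r(x_0)$ we have $|s(x)-\sigma|\leq Cr$, so $K(x,y)\geq cr^{-n-2\sigma}$. If $v_r$ is the mean of $v$ over $B_r(x_0)$, then
$$\|v-v_r\|^2_{L^2(B_r(x_0))}\leq Cr^{-n}\iint_{B_r(x_0)^2}|v(x)-v(y)|^2\,dxdy\leq Cr^{2\sigma}\|v\|_V^2.$$
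Hence $|v_{r/2}-v_r|\leq Cr^{\sigma-n/2}\|v\|_V$. We sum these bounds over the radii $2^lr\leq r_0$ and estimate the last mean by the $L^2$ norm. As $\sigma<n/2$, we get $|v_r|\leq Cr^{\sigma-n/2}\|v\|_V$, and the lemma follows.
\end{proof}

\section{Exterior Dirichlet Problem and DN Map}

\subsection{Exterior Dirichlet problem}
\begin{define}
We call $q$ regular for $\cL$ if $u=0$ is the only element of $V$ with $\cB(u,\cdot)=0$.
\end{define}

A maximum principle, in the spirit of \cite{FKV}, gives a sufficient condition.

\begin{prop}\label{maxp}
Every nonnegative $q\in L^\infty(\Omega)$ is regular for $\cL$.
\end{prop}
\begin{proof}
Suppose $\cB(u,\cdot)=0$. We may assume that $u$ is real. For $k>0$ put $v=(u-k)_+$ and $z=(k-u)_+$ in $\Omega$. If real $u_l\in C_c^\infty(\Omega)$ converge to $u$ in $V$, then $(u_l-k)_+$ is bounded in $V$ and converges to $v$ in $L^2$. So $v\in V$. Since $u=k+v-z$ and $vz=0$,
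$$0=\cB(u,v)=\cB(v,v)+\iint_{\Omega\times\Omega}v(x)z(y)K(x,y)\,dxdy+k\int_\Omega(\kappa+q)v.$$
By (\ref{garding}),
$$\tfrac12\|v\|_V^2+k\kappa_0\int_\Omega v\leq C\|v\|^2_{L^2}.$$
The Sobolev and H\"older inequalities give $\|v\|_{L^2}\leq C|\{u>k\}|^{s_-/n}\|v\|_V$. So $v=0$ for large $k$, and $M:=\mathrm{ess\,sup}\,u$ is finite. If $M>0$, then $k\kappa_0\leq C(M-k)$ for all $0<k<M$, which is impossible. Thus $u\leq0$, and the same holds for $-u$.
\end{proof}

Assume from now on that $q$ is regular. By (\ref{garding}), the Lax--Milgram theorem and the Fredholm alternative, $u\mapsto\cB(u,\cdot)$ is an isomorphism $V\to V^*$. So is its transpose $v\mapsto\cB(\cdot,v)$. We denote their inverses by $G$ and $G^t$. For $f,h\in L^2(\Omega)$,
\begin{equation}\label{transp}
\int_\Omega h\,Gf=\cB(Gf,G^th)=\int_\Omega f\,G^th.
\end{equation}

\begin{define}
Let $g\in C_c^\infty(\Omega_e)$. A weak solution of $(\cL+q)u=0$ in $\Omega$ with $u|_{\Omega_e}=g$ is a function $u=g+w$ such that $w\in V$ and $\cB(w,v)=-\int_\Omega v\,\cL g$ for all $v\in V$.
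\end{define}

Since $\cL g$ is bounded, there is exactly one weak solution, namely
\begin{equation}\label{sol}
u_g=g-G(\cL g|_\Omega).
\end{equation}

\subsection{DN map}
\begin{define}
For $g\in C_c^\infty(\Omega_e)$ and $x\in\Omega_e$, we set
$$\Lambda_{\cL,q}g(x):=\cL u_g(x)=\cL g(x)-\int_\Omega u_g(y)K(x,y)\,dy.$$
\end{define}

\begin{remark}
Let $\rho$ be Lipschitz on $\Omega$ with a positive lower bound. Multiplication by $\rho$ is an isomorphism of $V$. By (\ref{strong}), replacing $(a,q)$ by $(\rho a,\rho q)$ in $\Omega$ replaces $\cB(u,v)$ by $\cB(u,\rho v)$. So regularity, $u_g$ and the DN map are unchanged, as is admissibility. By (\ref{symbol}), the reciprocal of the mean of $m(x,\cdot)$ over $\Sp$ is such a function $\rho$. Hence every operator can be normalized.
\end{remark}

\section{Proof of the Main Theorems}

\subsection{Runge approximation for two operators}
We first separate the orders.

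\begin{lemma}\label{laplace}
Let $\nu$ be a complex measure on $I:=[s_-,s_+]$ and $M(r):=\int_I r^{2\sigma}d\nu(\sigma)$. If $M(r)=O(r^2)$ as $r\to0^+$, then $\nu=0$.
\end{lemma}
\begin{proof}
The function $\Phi(z):=\int_I(\sigma-z)^{-1}d\nu(\sigma)$ is holomorphic in $\mathbb{C}\setminus I$ and vanishes at infinity. For $\mathrm{Re}\,z<s_-$,
$$\Phi(z)=\int_0^\infty e^{\tau z}M(e^{-\tau/2})\,d\tau.$$
By assumption the right side is holomorphic in the half plane $\mathrm{Re}\,z<1$, which contains $I$. So $\Phi$ extends to an entire function, and $\Phi=0$ by Liouville's theorem. Expanding $\Phi$ at infinity, we see that all moments of $\nu$ vanish.
\end{proof}

The following proposition plays the role of the strong uniqueness property.

\begin{prop}\label{key}
Let $W$ be admissible for the stable-like operators $\cL_1$ and $\cL_2$. Suppose $\phi_1,\phi_2\in L^2(\Omega)$ satisfy
$$\int_\Omega\phi_1\cL_1g=\int_\Omega\phi_2\cL_2g,\qquad g\in C_c^\infty(W).$$
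Then for all $F\in C(I)$, $\omega\in\Sp$ and $r\in\R$,
\begin{equation}\label{planes}
\int_\Omega\phi_1F(s_1)\,m_1(x,\omega)e^{irx\cdot\omega}\,dx=\int_\Omega\phi_2F(s_2)\,m_2(x,\omega)e^{irx\cdot\omega}\,dx.
\end{equation}
\end{prop}
\begin{proof}
Consider the tempered distribution $D(\psi):=\int_\Omega(\phi_1\cL_1\psi-\phi_2\cL_2\psi)$. In $\Omega_e$ it is given by the function
$$y\mapsto\int_\Omega\big(\phi_2(x)K_2(x,y)-\phi_1(x)K_1(x,y)\big)\,dx,$$
which vanishes in $W$. In case (ii) of admissibility we have $|\partial_y^\alpha K_j(x,y)|\leq C^{|\alpha|+1}\alpha!$ for $x\in\Omega$ and $y$ in a compact subset of $\Omega_e$. Then this function is real analytic, so it vanishes in the unbounded component of $\Omega_e$. In both cases $D$ has compact support.

By (\ref{pdo}), $D(\psi)=(2\pi)^{-n}\int E\hat\psi$ with the continuous function
$$E(\xi):=\int_\Omega\big(\phi_1(x)m_1(x,\xi)-\phi_2(x)m_2(x,\xi)\big)e^{ix\cdot\xi}\,dx.$$
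Thus $E(\xi)=\hat D(-\xi)$ is smooth on $\R^n$, including the origin. Fix $\omega\in\Sp$ and define measures $\nu_k$ on $I$ by
$$\int_IF\,d\nu_k:=\int_\Omega\big(\phi_1F(s_1)m_1(x,\omega)-\phi_2F(s_2)m_2(x,\omega)\big)(x\cdot\omega)^k\,dx,\qquad k\geq0.$$
The total variation of $\nu_k$ is at most $C^{k+1}$. By the homogeneity and evenness of $m_j$,
$$E(r\omega)=\sum_{k\geq0}\frac{(ir)^k}{k!}\int_I|r|^{2\sigma}d\nu_k(\sigma),\qquad r\in\R.$$

Suppose that $k$ is the smallest index with $\nu_k\neq0$, and put $M(r):=\int_Ir^{2\sigma}d\nu_k$. The smooth function $e(r):=\frac12(E(r\omega)+(-1)^kE(-r\omega))$ satisfies
$$e(r)=\frac{(ir)^k}{k!}M(r)+O(r^{k+2}),\qquad r\to0^+.$$
Since $M(r)\to0$, the Taylor coefficients of $e$ at $0$ vanish up to order $k$. The coefficient of order $k+1$ vanishes by parity. Hence $e(r)=O(r^{k+2})$ and $M(r)=O(r^2)$, contradicting Lemma \ref{laplace}. So all $\nu_k$ vanish, and summing the exponential series gives (\ref{planes}).
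\end{proof}

By duality we obtain the approximation property. Let $\cX$ be the closure in $L^2(\Omega)\times L^2(\Omega)$ of
$$\{(\cL_1g|_\Omega,\,\cL_2g|_\Omega):\ g\in C_c^\infty(W_1)\}.$$

\begin{prop}\label{runge}
Let $W_1$ be admissible for $\cL_1$ and $\cL_2$. Then $\cX$ contains the pairs $(f_1,f_2)$ of each of the following forms:
\begin{enumerate}[(a)]
\item $f_j(x)=F(s_j(x))\,m_j(x,\omega)e^{irx\cdot\omega}$, where $F\in C(I)$, $\omega\in\Sp$, $r\in\R$;
\item $f_j=F(s_j)\,\cL_j\psi$, where $F\in C(I)$, $\psi\in\cS$;
\item $f_j(x)=\mu_j(x)[k]-\Op(\mu_j)v(x)$, where $\mu_j:=m_j|_{\Omega\times\Sp}$, $k\geq0$, $v\in L^2(\R^n)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(\phi_1,-\phi_2)$ annihilate $\cX$. By the Hahn--Banach theorem we must show that it annihilates these pairs. For (a) this is (\ref{planes}). For (b), use (\ref{planes}) with $r=|\xi|$, $\omega=\xi/|\xi|$ and with $F(\sigma)|\xi|^{2\sigma}$ in place of $F(\sigma)$. Then multiply by $\hat\psi(\xi)$, integrate in $\xi$ and use (\ref{pdo}).

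For (c), take $F=1$. The first term is obtained by setting $r=0$ and integrating against $\lambda_kY_k(\omega)$. The second term is obtained from (\ref{op}) when $v\in\cS$, and by continuity in general.
\end{proof}

\begin{remark}
For $\cL_1=\cL_2$ we get the usual Runge property: $\{u_g|_\Omega:g\in C_c^\infty(W_1)\}$ is dense in $V$. Indeed, the functions $\cL\psi|_\Omega$ with $\psi\in C_c^\infty(\Omega)$ are dense in $V^*$ by Proposition \ref{maxp} for the zero potential, and we apply (b) and (\ref{sol}).
\end{remark}

Next we use the data. The comparison with $\cL_0$ below corresponds to Lemma 5.2 and Corollary 5.3 in \cite{Li}. As in \cite{GRSU}, we apply it to the difference of two solutions.

\begin{prop}\label{ident}
Under the assumptions of Theorem \ref{main}, $G_1f_1=G_2f_2$ for all $(f_1,f_2)\in\cX$. If $h\in L^2(\Omega)$ and $\phi_j=G_j^th$, then
\begin{equation}\label{id1}
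\int_\Omega F(s_1)\phi_1\cL_1\psi=\int_\Omega F(s_2)\phi_2\cL_2\psi,\qquad F\in C(I),\ \psi\in\cS,
\end{equation}
\begin{equation}\label{id2}
q_1\phi_1=q_2\phi_2\quad\text{in }\Omega.
\end{equation}
\end{prop}
\begin{proof}
Let $g\in C_c^\infty(W_1)$ and let $w\in L^2(\Omega)$ be the difference of the two solutions. Both operators act as $\cL_0$ at the points of $W_2$, so (\ref{data}) says that $\cL_0w=0$ in $W_2$. The kernel of $\cL_0$ is symmetric, so $\int_\Omega w\,\cL_0g'=0$ for all $g'\in C_c^\infty(W_2)$. Apply Proposition \ref{key} with both operators equal to $\cL_0$ and with the functions $w$ and $0$. We get $m_0(\omega)\hat w(-r\omega)=0$ for all $r,\omega$, so $w=0$.

By (\ref{sol}), $G_1(\cL_1g|_\Omega)=G_2(\cL_2g|_\Omega)$. The first claim follows because $G_j$ is bounded on $L^2(\Omega)$. Together with (\ref{transp}) and Proposition \ref{runge}(b), it gives (\ref{id1}). Finally, (\ref{strong}) gives
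$$\int_\Omega\phi_j(\cL_j+q_j)\psi=\int_\Omega h\psi,\qquad\psi\in C_c^\infty(\Omega),\ j=1,2.$$
Subtracting these equations and using (\ref{id1}) with $F=1$, we obtain (\ref{id2}).
\end{proof}

\subsection{Blow-up at an interior point}
In this subsection we fix one pair $(\cL,q)$ and a point $x_0\in\Omega$. We write $\sigma:=s(x_0)$, and $\psi_\eps(x):=\psi((x-x_0)/\eps)$ for $\psi\in\cS$.

\begin{lemma}\label{blow}
Let $h\in\cS$ with $\hat h\in C_c^\infty(\R^n\setminus\{0\})$. Define $v\in L^2(\R^n)$ by $\hat v=\hat h/m(x_0,\cdot)$, and put
$$\phi^\eps:=G^t(h_\eps|_\Omega),\qquad v^\eps(y):=\eps^{-2\sigma}\phi^\eps(x_0+\eps y).$$
Then $v^\eps\to v$ weakly in $L^2(B_R)$ for every $R$, as $\eps\to0$. Moreover, let $\rho^\eps$ be measurable functions with $|\rho^\eps(y)|\leq C\langle y\rangle$ and $\rho^\eps\to\rho$ pointwise. Then for $\psi\in C_c^\infty(\R^n)$,
\begin{equation}\label{limit}
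\eps^{-n}\int_\Omega\rho^\eps\Big(\frac{x-x_0}{\eps}\Big)\phi^\eps\,\cL\psi_\eps\,dx\longrightarrow\int\rho\,v\,\cL^{x_0}\psi\,dy.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that a function $w$ satisfies $\|w\|_{L^2(B_R)}\leq NR^\sigma$ for $R\geq1$. Summing over dyadic shells and using $n\geq2$, we get
\begin{equation}\label{tail}
\int|w|\langle y\rangle^{1-n-2\sigma}dy\leq CN,\qquad\int_{|y|>R}|w|\langle y\rangle^{1-n-2\sigma}dy\leq CNR^{-\sigma}\quad(R\geq1).
\end{equation}
For $u\in V$, Lemma \ref{hardy} shows that this applies to $w=u(x_0+\eps\,\cdot)$ with $N=C\eps^{\sigma-n/2}\|u\|_V$. Hence $|\int h_\eps u|\leq C\eps^{n/2+\sigma}\|u\|_V$, and so $\|\phi^\eps\|_V\leq C\eps^{n/2+\sigma}$. Using Lemma \ref{hardy} again,
\begin{equation}\label{growth}
\|v^\eps\|_{L^2(B_R)}\leq CR^\sigma,\qquad R\geq1.
\end{equation}
So every sequence $\eps\to0$ has a subsequence along which $v^\eps$ converges weakly in each $L^2(B_R)$ to some $v'$ satisfying (\ref{growth}).

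The left side of (\ref{limit}) equals $\int\rho^\eps v^\eps f^\eps\,dy$, where, with $x=x_0+\eps y$,
$$f^\eps(y):=1_\Omega(x)\,\eps^{2\sigma}\cL\psi_\eps(x)=1_\Omega(x)\,\eps^{2\sigma-2s(x)}\cL^x\psi(y).$$
By (\ref{lip}), $f^\eps\to\cL^{x_0}\psi$ pointwise. For $x\in\Omega$ and $\eps\leq1$, the number $\tau:=\eps\langle y\rangle$ is bounded and $|s(x)-\sigma|\leq C\tau$. So (\ref{decay}) gives
\begin{equation}\label{feps}
|f^\eps(y)|\leq C1_\Omega(x)\tau^{2\sigma-2s(x)}\langle y\rangle^{-n-2\sigma}\leq C\langle y\rangle^{-n-2\sigma}.
\end{equation}
Thus $\rho^\eps f^\eps\to\rho\,\cL^{x_0}\psi$ strongly in each $L^2(B_R)$. The integrals over $|y|>R$ are uniformly $O(R^{-\sigma})$ by (\ref{tail}). This proves (\ref{limit}) along the subsequence, with $v'$ in place of $v$.

It remains to show that $v'=v$. For small $\eps$ we have $\psi_\eps\in C_c^\infty(\Omega)$, and (\ref{strong}) gives
$$\int v^\eps f^\eps\,dy+\eps^{2\sigma}\int q(x_0+\eps y)v^\eps\psi\,dy=\int h\psi\,dy.$$
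Hence $\int v'\cL^{x_0}\psi=\int h\psi$. By (\ref{decay}) and (\ref{tail}) this extends to $\psi\in\cS$. Since $m(x_0,\cdot)$ is even, Plancherel's theorem also gives
\begin{equation}\label{veq}
\int v\,\cL^{x_0}\psi=\int h\psi,\qquad\psi\in\cS.
\end{equation}
So $w:=v'-v$ annihilates $\cL^{x_0}\cS$. It satisfies the bound (\ref{growth}), so $\langle y\rangle^{-1}w\in L^2$.

Let $\hat\eta\in C_c^\infty(\R^n\setminus\{0\})$. Choose smooth $\hat\psi_l$, supported in a fixed compact subset of $\R^n\setminus\{0\}$, which converge to $\hat\eta/m(x_0,\cdot)$ in $C^1$. Then $m(x_0,\cdot)\hat\psi_l\to\hat\eta$ in $H^1$, that is, $\langle y\rangle(\cL^{x_0}\psi_l-\eta)\to0$ in $L^2$. Hence $\int w\eta=0$. So $\hat w$ is supported at the origin and $w$ is a polynomial. As $\sigma<n/2$, the bound (\ref{growth}) forces $w=0$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{two}}
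\begin{proof}[Proof of Theorem \ref{main}]
Fix $x_0\in\Omega$, and take $h$ and $\psi$ as in Lemma \ref{blow}. We apply Proposition \ref{ident} to $h_\eps|_\Omega$ and $\psi_\eps$, and Lemma \ref{blow} to each pair $(\cL_j,q_j)$. Below $m_j$ stands for $m_j(x_0,\cdot)$.

\emph{The order.} Take $F(\tau)=\tau$ in (\ref{id1}) and divide by $\eps^n$. By (\ref{limit}) with $\rho^\eps(y)=s_j(x_0+\eps y)$, and by (\ref{veq}),
$$s_1(x_0)\int h\psi=s_2(x_0)\int h\psi.$$
We can choose $\int h\psi\neq0$. So $s_1=s_2=:s$ in $\Omega$.

\emph{The potential.} The functions $v_1^\eps$ and $v_2^\eps$ are now defined with the same power of $\eps$, so (\ref{id2}) gives
$$q_1(x_0+\eps y)v_1^\eps(y)=q_2(x_0+\eps y)v_2^\eps(y).$$
Let $x_0$ be a Lebesgue point of both potentials. Then $q_j(x_0+\eps\,\cdot)\to q_j(x_0)$ strongly in each $L^2(B_R)$, so $q_1(x_0)v_1=q_2(x_0)v_2$. Since $h$ is arbitrary,
$$q_1(x_0)\,m_2(\xi)=q_2(x_0)\,m_1(\xi),\qquad\xi\neq0.$$
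Averaging over $\Sp$ gives $q_1(x_0)=q_2(x_0)$. If this value is not zero, we also get $m_1=m_2$.

\emph{Points where the order varies.} Suppose that $s$ is differentiable at $x_0$ and $\beta:=\nabla s(x_0)\neq0$. Take $F(\tau)=(\tau-s(x_0))/\eps$ in (\ref{id1}). We use (\ref{limit}) with
$$\rho^\eps(y)=1_\Omega(x_0+\eps y)\,\frac{s(x_0+\eps y)-s(x_0)}{\eps},\qquad\rho(y)=\beta\cdot y.$$
It shows that
$$\int(\beta\cdot y)\,v_j\,\cL_j^{x_0}\psi\,dy=i(2\pi)^{-n}\int\frac{\hat h(-\xi)}{m_j(\xi)}\,\beta\cdot\nabla(m_j\hat\psi)(\xi)\,d\xi$$
does not depend on $j$. Here Plancherel's theorem applies because $(\beta\cdot y)\cL_j^{x_0}\psi\in L^2$ by (\ref{decay}). Subtracting,
$$\int\hat h(-\xi)\hat\psi(\xi)\,\beta\cdot\nabla\log\frac{m_1}{m_2}(\xi)\,d\xi=0.$$
As $h$ and $\psi$ are arbitrary, $Q:=m_1/m_2$ satisfies $\beta\cdot\nabla Q=0$ away from the origin. Also $Q$ is homogeneous of degree $0$. For $\xi\notin\R\beta$ we get
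$$Q(\xi)=Q(\xi+\tau\beta)=Q(\beta+\xi/\tau)\to Q(\beta),\qquad\tau\to\infty.$$
So $Q$ is constant, and $Q=1$ by the normalization.

We have shown that $a_1(x,\cdot)=a_2(x,\cdot)$ for a.e. $x$ in the set $\{q_2\neq0\}\cup\{\nabla s\neq0\}$. If $x\in\Omega\setminus\Omega_0$, then every ball around $x$ meets this set in positive measure, because $s$ is Lipschitz. By (\ref{lip}) the equality holds at $x$ too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
Let $c_j(x)$ be the mean of $m_j(x,\cdot)$ over $\Sp$. Normalize the operators as in Subsection 4.2 and apply Theorem \ref{main}. We get $s_1=s_2$, and $(q_1-\lambda)/c_1=(q_2-\lambda)/c_2$ for both values of $\lambda$. So $c_1=c_2$ and $q_1=q_2$. No ball has $q_2-\lambda=0$ a.e. for both values, so the two sets $\Omega_0$ are disjoint. Hence $a_1/c_1=a_2/c_2$ in all of $\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{zero}}
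We already know that $s_1=s_2$ in $\Omega$, so $V_1=V_2=:V$. It suffices to prove $\mu_1=\mu_2$, where $\mu_j=m_j|_{\Omega\times\Sp}$.

\begin{proof}[Proof of (a)]
Fix $x_0\in\Omega$, put $\sigma=s_1(x_0)$, and let $\psi\in C_c^\infty(B_1)$ with $\int\psi=1$. For small $\eps$, (\ref{garding}), (\ref{strong}) and (\ref{feps}) give $\|\psi_\eps\|_V\leq C\eps^{n/2-\sigma}$. Define $\phi^\eps\in V$ by $\cB_2(\cdot,\phi^\eps)=\cB_1(\cdot,\psi_\eps)$. Then $\|\phi^\eps\|_V\leq C\eps^{n/2-\sigma}$ as well.

For $(f_1,f_2)\in\cX$, we evaluate this equation at $G_1f_1=G_2f_2$ and get $\int f_1\psi_\eps=\int f_2\phi^\eps$. By Proposition \ref{runge}(a),
\begin{equation}\label{radon}
\int_\Omega\psi_\eps\,\mu_1(x,\omega)e^{irx\cdot\omega}\,dx=\int_\Omega\phi^\eps\mu_2(x,\omega)e^{irx\cdot\omega}\,dx,\qquad\omega\in\Sp,\ r\in\R.
\end{equation}
Inverting the Fourier transform in $r$, we get $R_{\mu_1}\psi_\eps=R_{\mu_2}\phi^\eps$. The extension of $\mu_2$ is even in $\omega$ by analyticity. So Proposition \ref{bq} shows that $\phi^\eps$ is supported in $\overline{B_\eps(x_0)}$. By Lemma \ref{hardy},
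$$\|\phi^\eps\|_{L^1}\leq C\eps^{n/2+\sigma}\|\phi^\eps\|_V\leq C\eps^n.$$
Choose a sequence $\eps\to0$ along which $\eps^{-n}\int\phi^\eps$ converges to some $\gamma$. Setting $r=0$ in (\ref{radon}) and dividing by $\eps^n$, we obtain $\mu_1(x_0,\cdot)=\gamma\mu_2(x_0,\cdot)$ in the limit. The normalization gives $\gamma=1$.
\end{proof}

\begin{proof}[Proof of (b)]
We first construct $\Sigma$. Let $m$ be the symbol of $\cL$. By (\ref{cont}), $m|_{\Omega\times\Sp}$ extends continuously to $\bar\Omega$, and then to $\R^n$, as a map into the real-valued functions in $\cH$. The extension is positive near $\bar\Omega$. Interpolating with the constant $1$ by a cutoff, we get a positive $\mu\in1+C_0(\R^n;\cH)$ which equals $m$ on $\Omega\times\Sp$.

The function $\mu^t:=1+t(\mu-1)$ has no zeros for $t$ in a connected complex neighborhood $U$ of $[0,1]$. By Lemma \ref{fred}, $P_t:=\Op(\mu^t)$ is a holomorphic Fredholm family on $U$, and $P_0$ is the identity. By Proposition \ref{aft}, the set $U'\subset U$ where $P_t$ is invertible is open and connected, contains $0$, and has an at most countable complement in $U$.

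For $t\in U'$ and $k,l\geq1$ put
$$v_{t,k}:=P_t^{-1}\big(1_\Omega\,\mu^t(\cdot)[k]\big),\qquad T_t(x)_{kl}:=J_lv_{t,k}(x).$$
Note that $\mu^t(x)[k]=t\mu(x)[k]$ for $k\geq1$. By (\ref{J}),
$$\int_\Omega\sum_{k,l\geq1}|T_t(x)_{kl}|^2\,dx\leq C|t|^2\|P_t^{-1}\|^2\int_\Omega\|\mu(x)\|_\cH^2\,dx.$$
The same estimate shows that $T_t$ depends linearly and boundedly on the operator $tP_t^{-1}$. So $t\mapsto T_t$ is holomorphic from $U'$ to $L^2(\Omega;\mathrm{HS})$, where $\mathrm{HS}$ denotes the Hilbert--Schmidt operators on $\ell^2$. Also $T_0=0$.

Cover $U'$ by countably many open discs with closures in $U'$. On each closed disc the Taylor series of $T_t$ converges absolutely in $L^2(\Omega;\mathrm{HS})$, hence absolutely in $\mathrm{HS}$ for a.e. $x$. For a.e. $x$ the sums agree on a countable dense subset of each overlap, hence on the overlap. So we can choose representatives such that, outside one null set of $x$, the map $t\mapsto T_t(x)$ is holomorphic on $U'$ and vanishes at $0$. We discard that null set and put
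$$Z_t:=\{x\in\Omega:\ 1-T_t(x)\text{ is not invertible on }\ell^2\}.$$
By Proposition \ref{aft}, each $x$ belongs to $Z_t$ for only finitely many $t$ in any compact subset of $U'$.

It follows that $|Z_t|>0$ for at most countably many $t$. Otherwise there would be $\delta>0$ and infinitely many $t$ in a compact subset of $U'$ with $|Z_t|\geq\delta$. As $|\Omega|<\infty$, some $x$ would then lie in infinitely many of these sets. We define
$$\Sigma:=\{t\in[0,1]:\ t\notin U'\ \text{or}\ |Z_t|>0\}.$$
This set is at most countable and does not contain $0$.

Now let $t\in[0,1]\setminus\Sigma$ and let $\cL_2$ be as in the statement, so that $\mu_2=\mu^t$ on $\Omega$. For $k\geq1$ consider
$$f_j(x):=\mu_j(x)[k]-\Op(\mu_j)v_{t,k}(x),\qquad x\in\Omega.$$
By Proposition \ref{runge}(c), $(f_1,f_2)\in\cX$. The definition of $v_{t,k}$ gives $f_2=0$. Then $G_1f_1=0$ by Proposition \ref{ident}, so $f_1=0$.

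Put $d_k(x):=(\mu_1-\mu_2)(x)[k]$. Both operators are normalized, so $d_0=0$. The equations $f_1-f_2=0$ therefore read
$$d_k(x)=\sum_{l\geq1}T_t(x)_{kl}\,d_l(x),\qquad k\geq1,\ \text{for a.e. }x\in\Omega.$$
The sequence $(d_k(x))$ lies in $\ell^2$ by (\ref{cont}), and $|Z_t|=0$. Hence $\mu_1=\mu_2$ for a.e. $x$, and for every $x\in\Omega$ by continuity.
\end{proof}

\subsection{A counterexample}
We finish by showing that admissibility of $W_1$ cannot be dropped.

\begin{prop}\label{example}
Let $n\geq3$, $0<s<1$, $0<\delta<1$, $\Omega=B_1$ and
$$W_1=\{y:\ |y|>3/\delta,\ |y_1|>\delta|y|\}.$$
There are two normalized stable-like operators with $s_1=s_2=s$, equal to $(-\Delta)^s$ outside $\Omega$, whose densities are smooth and different on $\bar\Omega\times\Sp$, such that $\Lambda_{\cL_1,1}g=\Lambda_{\cL_2,1}g$ in $\Omega_e$ for all $g\in C_c^\infty(W_1)$.
\end{prop}
\begin{proof}
In $\Omega$, let $a_1$ be a smooth, even, positive function of $\theta_1$ which equals $c|\theta_1|^{-n-2s}$ for $|\theta_1|\geq\delta/2$, scaled so that $\cL_1$ is normalized. Let
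$$a_2:=a_1+b,\qquad b(x,\theta):=\chi(\theta_1)(x_2\theta_3-x_3\theta_2),$$
where $\chi\in C_c^\infty((-\delta/2,\delta/2))$ is odd, small and not identically zero. Then $b$ is even in $\theta$ and has mean zero on $\Sp$. So $\cL_2$ is a normalized stable-like operator.

For $x\in\Omega$ and $y\in W_1$ we have $|y_1-x_1|\geq\frac\delta2|y-x|$, so
$$K_1(x,y)=K_2(x,y)=c|y_1-x_1|^{-n-2s}.$$
Thus $\cL_1g=\cL_2g$ in $\Omega$, and this function depends only on $x_1$. By uniqueness, $w:=-G_1(\cL_1g|_\Omega)$ is invariant under the group of orthogonal maps fixing $e_1$.

Let $\psi\in C_c^\infty(\Omega)$ be invariant under this group and let $x\in\Omega$. If $(x_2,x_3)=0$, then $b(x,\cdot)=0$. Otherwise the reflection in the hyperplane orthogonal to $(0,-x_3,x_2,0,\dots,0)$ fixes $e_1$ and $x$, preserves $\psi$, and changes the sign of $b(x,\cdot)$. In both cases $\cL_1\psi(x)=\cL_2\psi(x)$.

By averaging over the group, we can approximate $w$ in $V$ by such functions $\psi$. So $\cB_1(w,\cdot)=\cB_2(w,\cdot)$ by (\ref{strong}). Hence $g+w$ solves both exterior problems, and the two DN maps agree on $g$.
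\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass}
Richard F. Bass.
\newblock Uniqueness in law for pure jump Markov processes.
\newblock {\em Probability Theory and Related Fields}, 79:271--287, 1988.

\bibitem{BQ}
Jan Boman and Eric Todd Quinto.
\newblock Support theorems for real-analytic Radon transforms.
\newblock {\em Duke Mathematical Journal}, 55(4):943--948, 1987.

\bibitem{CZ}
Alberto P. Calder\'on and Antoni Zygmund.
\newblock Singular integral operators and differential equations.
\newblock {\em American Journal of Mathematics}, 79:901--921, 1957.

\bibitem{CGR}
Giovanni Covi, Mar\'ia \'Angeles Garc\'ia-Ferrero, and Angkana R\"uland.
\newblock On the Calder\'on problem for nonlocal Schr\"odinger equations with homogeneous, directionally antilocal principal symbols.
\newblock {\em Journal of Differential Equations}, 341:79--149, 2022.

\bibitem{FKU1}
Ali Feizmohammadi, Katya Krupchyk, and Gunther Uhlmann.
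\newblock Calder\'on problem for fractional Schr\"odinger operators on closed Riemannian manifolds.
\newblock {\em arXiv preprint arXiv:2407.16866}, 2024.

\bibitem{FKU2}
Ali Feizmohammadi, Katya Krupchyk, and Gunther Uhlmann.
\newblock Fractional Calder\'on problem with a potential.
\newblock {\em arXiv preprint arXiv:2610.06766}, 2026.

\bibitem{FL}
Ali Feizmohammadi and Yi-Hsuan Lin.
\newblock Entanglement principle for the fractional Laplacian with applications to inverse problems.
\newblock {\em arXiv preprint}, 2024.

\bibitem{FKV}
Matthieu Felsinger, Moritz Kassmann, and Paul Voigt.
\newblock The Dirichlet problem for nonlocal operators.
\newblock {\em Mathematische Zeitschrift}, 279:779--809, 2015.

\bibitem{FR}
Xavier Fern\'andez-Real and Xavier Ros-Oton.
\newblock {\em Integro-Differential Elliptic Equations}.
\newblock Birkh\"auser, 2024.

\bibitem{FU}
Masatoshi Fukushima and Toshihiro Uemura.
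\newblock Jump-type Hunt processes generated by lower bounded semi-Dirichlet forms.
\newblock {\em Annals of Probability}, 40(2):858--889, 2012.

\bibitem{GLX}
Tuhin Ghosh, Yi-Hsuan Lin, and Jingni Xiao.
\newblock The Calder\'on problem for variable coefficients nonlocal elliptic operators.
\newblock {\em Communications in Partial Differential Equations}, 42(12):1923--1961, 2017.

\bibitem{GRSU}
Tuhin Ghosh, Angkana R\"uland, Mikko Salo, and Gunther Uhlmann.
\newblock Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement.
\newblock {\em Journal of Functional Analysis}, 279(1):108505, 2020.

\bibitem{GSU}
Tuhin Ghosh, Mikko Salo, and Gunther Uhlmann.
\newblock The Calder\'on problem for the fractional Schr\"odinger equation.
\newblock {\em Analysis \& PDE}, 13(2):455--475, 2020.

\bibitem{Li}
Li Li.
\newblock The Calder\'on problem for the fractional magnetic operator.
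\newblock {\em Inverse Problems}, 36(7):075003, 2020.

\bibitem{Lin}
Yi-Hsuan Lin.
\newblock Recovering stable kernels from exterior measurements.
\newblock {\em arXiv preprint arXiv:2606.06427}, 2026.

\bibitem{LL}
Yi-Hsuan Lin and Hongyu Liu.
\newblock Sharp entanglement and decay thresholds for fractional elliptic operators.
\newblock {\em arXiv preprint arXiv:2611.34585}, 2026.

\bibitem{Ru}
Boris Rubin.
\newblock Inversion of fractional integrals related to the spherical Radon transform.
\newblock {\em Journal of Functional Analysis}, 157(2):470--487, 1998.

\bibitem{RS}
Angkana R\"uland and Mikko Salo.
\newblock Quantitative approximation properties for the fractional heat equation.
\newblock {\em Mathematical Control and Related Fields}, 10(1):1--26, 2020.

\bibitem{SU}
Ziqi Sun and Gunther Uhlmann.
\newblock Generic uniqueness for an inverse boundary value problem.
\newblock {\em Duke Mathematical Journal}, 62(1):131--155, 1991.

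\bibitem{T}
Luc Tartar.
\newblock H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations.
\newblock {\em Proceedings of the Royal Society of Edinburgh Section A}, 115:193--230, 1990.

\bibitem{U}
Gunther Uhlmann.
\newblock Inverse problems: seeing the unseen.
\newblock {\em Bulletin of Mathematical Sciences}, 4(2):209--279, 2014.

\bibitem{UZ}
Gunther Uhlmann and Philipp Zimmermann.
\newblock Fractional Calder\'on problem with $L^\infty$-conductivities.
\newblock {\em arXiv preprint arXiv:2610.17524}, 2026.

\bibitem{Z}
Maciej Zworski.
\newblock {\em Semiclassical Analysis}.
\newblock American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
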